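\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\ket}[1]{\left|{#1}\right\rangle}
\newcommand{\bra}[1]{\left\langle{#1}\right|}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{An Entropic Einstein-Podolsky-Rosen Criterion for All Pure Entangled States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an entropic EPR inequality by applying the uncertainty relation to a pointer coupled to one of two systems. For position and momentum data, it contains the Shannon entropy and Fisher information criteria as opposite limits, and it detects states that both of them miss. Combined with a local filter, applied in the data analysis, it is violated by every pure entangled state of two modes using Gaussian measurements alone. Two settings suffice for the steering party: heterodyne detection and homodyne detection at almost any phase or, if some quadrature has a finite third absolute moment, homodyne detection at almost any two phases.
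\end{abstract}

\maketitle

The argument of Einstein, Podolsky and Rosen (EPR) rests on the fact that the choice between a position and a momentum measurement on one particle changes the ensemble of states in which a distant particle is left \cite{epr35}. Schr\"odinger named this effect steering \cite{schrodinger35}, and it is now identified with the failure of all local hidden state (LHS) models \cite{wiseman07,cavalcanti09}. When arbitrary measurements are available, every pure entangled state can be steered, and by Gisin's theorem it even violates a Bell inequality \cite{gisin91}. These results use measurements tailored to the Schmidt basis of the state, which for continuous variables are usually out of reach. The standard tools there are Gaussian: homodyne detection of a quadrature $X_\theta=X\cos\theta+P\sin\theta$, with $[X,P]=i$, and heterodyne detection, which projects onto coherent states.

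For quadrature measurements, Reid's variance criterion \cite{reid89} was strengthened by Walborn \emph{et al.} \cite{walborn09} to
\begin{equation}
h(X_A|X_B)+h(P_A|P_B)\geq\ln\pi e,
\label{eq:shannon}
\end{equation}
where $h$ is the differential Shannon entropy. A different strengthening came from metrology \cite{yadin21,lopetegui22}:
\begin{equation}
4\Delta^2(X_A|X_B)\geq J(P_A|P_B).
\label{eq:fisher}
\end{equation}
Here $\Delta^2$ is the variance and $J=\int dp\,\mathcal{P}'(p)^2/\mathcal{P}(p)$ is the Fisher information, both taken for the conditional distribution and averaged over the outcome at $B$. Other criteria use generalized entropies \cite{costa18}, higher moments \cite{kogias15} or parity \cite{donkersloot26}. One based on coherence detects all pure entangled states, but it does so through measurements adapted to the Schmidt basis \cite{lee23}.

Walborn \emph{et al.} asked whether an analogue of Gisin's theorem holds for continuous variable EPR criteria \cite{walborn09}. Gaussian measurements are known to steer pure entangled states that are Gaussian \cite{wiseman07} or have full Schmidt rank, and also particular examples such as NOON states \cite{kiukas17}. To our knowledge the general case has remained open, even for Schmidt rank two. A better choice of entropy cannot settle it. In the photon number superposition
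\begin{equation}
(\ket{0}\ket{0}+\ket{4}\ket{4})/\sqrt2,
\label{eq:44}
\end{equation}
any two orthogonal quadratures of $B$ prepare identical ensembles at $A$, so that no criterion can be violated with such a pair.

In this letter we derive an entropic criterion that implies both \eqref{eq:shannon} and \eqref{eq:fisher}, and that is strictly more sensitive than the two together while using the same data. We then prove that every pure entangled two-mode state violates its general form with Gaussian measurements, which answers the question affirmatively.

We first recall what an EPR criterion must exclude. Bob, who holds system $B$, chooses between two measurements, with outcomes $Y$ and $Z$. In an LHS model \cite{wiseman07} there is a random variable $\Lambda$, whose distribution does not depend on this choice, such that for $\Lambda=\lambda$ Alice's system $A$ is in a quantum state $\rho_\lambda$, whatever Bob's outcome. Alice may apply a filter $F$, with $F^\dagger F\leq1$, and keep only the runs in which it succeeds. The kept runs again have an LHS model \cite{quintino15}, with states proportional to $F\rho_\lambda F^\dagger$ and with the probability of $\lambda$ reweighted by $\mathrm{Tr}\,F\rho_\lambda F^\dagger$. When a filter is present, all statistics refer to these runs.

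To construct the criterion, we introduce a pointer with canonical variables $[K,N]=i$, prepared in the centered pure Gaussian state with
\begin{equation}
\Delta^2(N)=\sigma^2,\qquad\Delta^2(K)=\kappa\equiv\frac{1}{4\sigma^2}.
\end{equation}
Let $G$ be an observable of Alice's system with $\langle G^2\rangle<\infty$. Couple the system to the pointer by $e^{iG\otimes K}$, and then perform any measurement on the system, with outcome $M$. The coupling takes $N$ to $N'=G+N$ and leaves $K$ unchanged. The relation $h(X)+h(P)\geq\ln\pi e$ \cite{bialynicki75}, applied to the pointer state conditioned on $M$ and then averaged, gives $h(N'|M)+h(K|M)\geq\ln\pi e$. Since conditioning cannot increase entropy,
\begin{equation}
h(G+N)+h(K|M)\geq\ln\pi e.
\label{eq:single}
\end{equation}
Neither term requires an actual pointer. The first is the entropy of a measurement of $G$ with independent Gaussian noise $N$ added to the result. The second is the uncertainty about a Gaussian random number $K$ that remains when $e^{iKG}$ is applied to the system and $M$ is measured. Single-system bounds of this kind are familiar from the estimation of shifts \cite{hall12,lu24} and from noise-disturbance relations \cite{buscemi14}.

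In an LHS model we have $h(G+N|Y)\geq h(G+N|\Lambda)$ and $h(K|M,Z)\geq h(K|M,Z,\Lambda)$. Applying \eqref{eq:single} to $\rho_\lambda$ for each pair $(\lambda,z)$ and averaging, we obtain the EPR criterion
\begin{equation}
h(G+N|Y)+h(K|M,Z)\geq\ln\pi e.
\label{eq:main}
\end{equation}
It holds for every $\sigma$, $F$ and $G$, and the measurement $M$ may depend on Bob's outcome $z$. Let $D$ denote the left side minus the right side. Since $h(N)+h(K)=\ln\pi e$, this is a difference of mutual informations,
\begin{equation}
D=I(G:G+N|Y)-I(K:M|Z),
\label{eq:D}
\end{equation}
and $D<0$ demonstrates the EPR paradox.

The simplest choice is $F=1$ and $G=X_A$, followed by a momentum measurement, so that $M=P_A+K$. For $Y=X_B$ and $Z=P_B$, inequality \eqref{eq:main} becomes
\begin{equation}
h(X_A+N|X_B)+h(P_A|P_A+K,P_B)\geq\ln\pi e.
\label{eq:xp}
\end{equation}
It involves only the distributions $\mathcal{P}(x_A,x_B)$ and $\mathcal{P}(p_A,p_B)$ that enter \eqref{eq:shannon}. The noise is added afterwards by convolution, so $\sigma$ can be varied without further measurements.

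To compare \eqref{eq:xp} with the earlier criteria, assume that $A$ has finite mean photon number. We use three standard facts about a variable $R$ of finite variance and entropy. The entropy $h(R+N)$ decreases to $h(R)$ as $\sigma\to0$ \cite{barron86}. The bound $2\sigma^2I(R:R+N)\leq\Delta^2(R)$ holds, and becomes an equality as $\sigma\to\infty$ \cite{guo05}. By de Bruijn's identity, $2I(K:R+K)/\kappa$ increases to $J(R)$ as $\kappa\to0$ \cite{stam59,barron86}. Each limit can be averaged over Bob's outcome by monotone or dominated convergence.

The second term of \eqref{eq:xp} equals $h(P_A|P_B)-I(P_A:P_A+K|P_B)$, and this mutual information is at most $\langle P_A^2\rangle/2\kappa$. Using this for small $\sigma$, and Eq.~\eqref{eq:D} for large $\sigma$, we find
\begin{subequations}
\label{eq:limits}
\begin{align}
\lim_{\sigma\to0}D&=h(X_A|X_B)+h(P_A|P_B)-\ln\pi e,\\
\lim_{\sigma\to\infty}8\sigma^2D&=4\Delta^2(X_A|X_B)-J(P_A|P_B).
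\label{eq:wide}
\end{align}
\end{subequations}
Thus any violation of \eqref{eq:shannon} or \eqref{eq:fisher} gives a violation of \eqref{eq:xp} at some finite $\sigma$. The same argument applies to any other pair of measurements at $B$.

Intermediate values of $\sigma$ detect more than the two limits. Consider
\begin{align}
\ket{\chi}&=\sqrt{\epsilon}\ket{0}\ket{0}+\sqrt{1-\epsilon}\ket{1}\ket{1},\qquad\epsilon=1/20,\nonumber\\
\rho_\delta&=(1-\delta)\ket{\chi}\bra{\chi}+\delta\,\tau\otimes\tau,
\end{align}
where $0<\delta\leq2/3$ and $\tau$ is the thermal state with quadrature variance $\delta^{-2}$. A rare and broad background of this kind changes variances much more than entropies, a fact also exploited in Ref.~\cite{walborn26}.

Let $X_\theta$ be any quadrature of $A$, and $Y$ any measurement on $B$. The quadrature entropies of $\ket0$ and $\ket1$ are $h_0=\frac12\ln\pi e$ and $h_0+\ln2+\gamma-1>h_0+0.27$, where $\gamma$ is Euler's constant. For $\ket\chi$, concavity of the entropy and the Holevo bound \cite{holevo73} give
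\begin{equation}
h(X_\theta|Y)\geq h_0+0.27(1-\epsilon)-H_2(\epsilon)>h_0,
\end{equation}
since the binary entropy is $H_2(1/20)<0.2$. By concavity, $h(X_\theta|Y)>h_0$ holds for $\rho_\delta$ as well. Hence $\rho_\delta$ never violates \eqref{eq:shannon}, nor any EPR bound on a sum of such entropies, including those from the four-quadrature relation of Ref.~\cite{hu26}. Next, Stam's relation $J(X_\theta)\leq4\langle X_{\theta+\pi/2}^2\rangle$ \cite{stam59} gives $J(X_\theta|Y)\leq6$ for $\ket\chi$, while $J=\delta^2$ for $\tau$. By convexity $J(X_\theta|Y)\leq6$ for $\rho_\delta$, and by concavity $4\Delta^2(X_\theta|Y)\geq4/\delta\geq6$. Hence $\rho_\delta$ never violates \eqref{eq:fisher} either.

On the other hand, the momentum wave function of $\ket\chi$ is real, so that $J(P_A|P_B)=4\langle X_A^2\rangle$. Since $\langle X_AX_B\rangle=\sqrt{\epsilon(1-\epsilon)}\neq0$, we also have $\Delta^2(X_A|X_B)<\langle X_A^2\rangle$. By \eqref{eq:wide} we can therefore fix a $\sigma$ for which $D_\chi<0$. Revealing which of the two components of $\rho_\delta$ was prepared lowers each entropy in \eqref{eq:xp} by at most $H_2(\delta)$, so
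\begin{equation}
D_{\rho_\delta}\leq(1-\delta)D_\chi+\frac{\delta}{2}\ln\left(1+\frac{1}{\delta^2\sigma^2}\right)+2H_2(\delta).
\end{equation}
This is negative for all sufficiently small $\delta$. These states violate \eqref{eq:xp}, although they satisfy \eqref{eq:shannon} and \eqref{eq:fisher} for all quadratures at $A$ and all measurements at $B$.

We turn to our main result. \emph{Let $\ket\Psi$ be any pure entangled state of two modes. Then inequality \eqref{eq:main}, evaluated from homodyne data at $A$, is violated for suitable $F$, $G$, $M$ and $\sigma$ when Bob's two settings, in a suitable order, are either of the following.}

\emph{(a) Heterodyne detection and homodyne detection of $X_\theta$, for almost every $\theta$. If $B$ has finite mean photon number, every $\theta$ works.}

\emph{(b) Homodyne detection of $X_\theta$ and of $X_{\theta'}$, for every $\theta$ and almost every $\theta'$, provided that some quadrature of $B$ has a finite third absolute moment.}

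The proof has three steps. We associate a measure in the complex plane with each setting, and show that any difference between two such measures produces a violation. We then separate homodyne from heterodyne detection, and finally two homodyne phases from each other.

Since $\ket\Psi$ is entangled, there are photon numbers $m$ and $n$ at $A$ for which Bob's vectors $f={}_A\langle m|\Psi\rangle$ and $g={}_A\langle n|\Psi\rangle$ are linearly independent. We take a filter whose output is a qubit,
\begin{equation}
F=c\left[\ket{\uparrow}\left(\bra{m}-w\bra{n}\right)+r\ket{\downarrow}\bra{n}\right],
\label{eq:filter}
\end{equation}
with $w\in\mathbb{C}$, $r>0$, and $c>0$ small enough that $F^\dagger F\leq1$. The filtered conditional states depend on only four Fock matrix elements. Each of these is the average of a known bounded function of Alice's homodyne outcome and of her phase, chosen at random \cite{leonhardt95}. The filter and all later operations on the qubit can thus be carried out in the data analysis.

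Let $\mathbf{v}$ be the Bloch vector of a filtered conditional state, and let $v_\perp^2=v_1^2+v_2^2$. We choose $G=(\ket{\uparrow}\bra{\uparrow}-\ket{\downarrow}\bra{\downarrow})/2$, which has variance $(1-v_3^2)/4$, so that
\begin{equation}
I(G:G+N|Y)\leq\frac{\kappa}{2}\left(1-\E_Yv_3^2\right).
\end{equation}
Here $\E_Y$ is the average over Bob's outcome $Y$. For each $z$, we let $M=\pm1$ be the Pauli measurement along a direction orthogonal to both $\mathbf{v}$ and the third axis. Its mean given $K$ is $\pm v_\perp\sin K$, and its overall mean is zero. The bounds $\ln2-H_2(\frac{1+s}{2})\geq s^2/2$ and $\E\sin^2K=(1-e^{-2\kappa})/2\geq\kappa-\kappa^2$ then give
\begin{equation}
I(K:M|Z)\geq\frac{\kappa-\kappa^2}{2}\,\E_Zv_\perp^2.
\end{equation}
It follows that $D\leq(\kappa^2-\kappa V)/2$, where
\begin{equation}
V=\E_Yv_3^2+\E_Zv_\perp^2-1
\label{eq:V}
\end{equation}
is a quadratic steering parameter of the type used for qubits \cite{cavalcanti09,wittmann12}. Whenever $V>0$, the choice $\kappa=V/2$ yields
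\begin{equation}
D\leq-V^2/8.
\label{eq:size}
\end{equation}

Homodyne and heterodyne detection are rank-one measurements: they assign amplitudes $f(y)$ and $g(y)$ to each outcome $y$. The filtered conditional state is then the pure state with unnormalized components $c(f-wg,rg)$, and so $V=\E_Zv_\perp^2-\E_Yv_\perp^2$. Define $\mu_Y$ as the distribution of the complex number
\begin{equation}
u=f(y)/g(y)
\end{equation}
under the weight $|g(y)|^2dy$. Its total mass $\|g\|^2$ and the success probability $q$ of the filter do not depend on the setting. We have
\begin{align}
\E_Yv_\perp^2&=\frac{4c^2r^2}{q}\int dy\,\frac{|f-wg|^2|g|^2}{|f-wg|^2+r^2|g|^2}\nonumber\\
&=\frac{4c^2r^2}{q}\left[\|g\|^2-r^2\Phi_Y(w,r)\right],
\end{align}
where
\begin{equation}
\Phi_Y(w,r)=\int\frac{d\mu_Y(u)}{|u-w|^2+r^2}.
\end{equation}
This function determines $\mu_Y$. Indeed, $-(r^2/\pi)\,\partial\Phi_Y/\partial(r^2)$ is the convolution of $\mu_Y$ with the probability density $r^2/[\pi(|w|^2+r^2)^2]$, and it converges weakly to $\mu_Y$ as $r\to0$. Moreover $\Phi_Y$ is real analytic for $r>0$. Therefore, if $\mu_Y\neq\mu_Z$, then $V\neq0$ for almost every $(w,r)$, and exchanging the settings reverses its sign. This completes the first step: \emph{if $\mu_Y\neq\mu_Z$, almost every filter \eqref{eq:filter} leads to a violation of \eqref{eq:main}.}

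The state \eqref{eq:44} suggests how to continue. With $m=4$ and $n=0$, a homodyne outcome $x$ gives $u\propto e^{-4i\theta}\mathcal{H}_4(x)$, where $\mathcal{H}_4$ is a Hermite polynomial, and these values lie on a line. A heterodyne outcome $\alpha$ gives $u\propto\alpha^{*4}$, and these values fill the plane. For a general state, heterodyne detection gives $u=\langle\alpha|f\rangle/\langle\alpha|g\rangle$, a nonconstant meromorphic function of $\alpha^*$. It is a local diffeomorphism outside a countable set, so preimages of sets of zero area have zero area. Thus the heterodyne measure $\mu_{\rm het}$ vanishes on every set of zero area. To prove (a), we show that the homodyne measure is concentrated on such a set. This needs an argument, since a ratio of square-integrable functions can trace a space-filling curve.

Up to a rescaling of the outcome, measuring $X_\theta$ is the same as measuring $X$ after free propagation for a time $t=\tan\theta$. The amplitudes $\psi_t=(f_t,g_t)$ are then
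\begin{equation}
\psi_t(x)=\frac{1}{\sqrt{2\pi}}\int dk\,e^{ikx-itk^2/2}\,\tilde\psi(k),
\label{eq:free}
\end{equation}
where $\tilde\psi$ is the pair of momentum wave functions of $f$ and $g$. We call the corresponding measure $\mu_t$. We need the local smoothing estimate \cite{kenig91}
\begin{equation}
\int dt\int_{-L}^{L}dx\,|a(P)\psi_t(x)|^2\leq4L\int dk\,\frac{|a(k)\tilde\psi(k)|^2}{|k|},
\label{eq:smoothing}
\end{equation}
valid whenever the right side is finite. It follows by splitting \eqref{eq:free} into $k>0$ and $k<0$, changing variable to $k^2/2$, and using Plancherel's theorem in $t$.

For a positive integer $L$, divide $[-L,L]$ into $\nu$ cells of length $\ell=2L/\nu$, and let $\bar\psi_t$ be the step function given by the cell averages of $\psi_t$. By Jensen's inequality,
\begin{align}
\eta_\nu(t)&\equiv\frac1\ell\int_{-L}^{L}dx\,|\psi_t-\bar\psi_t|^2\nonumber\\
&\leq\frac{1}{\ell^2}\int_{-\ell}^{\ell}db\int_{-L}^{L}dx\,|\psi_t(x+b)-\psi_t(x)|^2.
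\label{eq:eta}
\end{align}
Take $a(k)=e^{ikb}-1$ in \eqref{eq:smoothing}. The ratio $|a(k)|^2/|kb|$ is at most $2$ and tends to zero with $b$, so by dominated convergence the right side of \eqref{eq:smoothing} is $o(|b|)$. Hence $\int dt\,\eta_\nu(t)\to0$, and Fatou's lemma shows that for almost every $t$
\begin{equation}
\liminf_{\nu\to\infty}\eta_\nu(t)=0\quad\text{for all }L.
\label{eq:liminf}
\end{equation}
If $\langle P_B^2\rangle<\infty$, the inner integral in the second line of \eqref{eq:eta} is at most $b^2\langle P_B^2\rangle$, and \eqref{eq:liminf} holds for every $t$.

Fix a $t$ satisfying \eqref{eq:liminf}, fix $L$, and choose partitions with $\eta_{\nu_j}(t)\leq4^{-j}$ for $j=1,2,\dots$. For the $j$th partition, $|\psi_t-\bar\psi_t|^2\leq2^{-j}\ell$ outside an exceptional set of length at most $2^{-j}$. Consider the points of $[-L,L]$ where $|f_t|\leq L$ and $|g_t|\geq1/L$. On these, $u$ is a Lipschitz function of $\psi_t$, with a constant depending only on $L$. The nonexceptional points of one cell are therefore mapped into a disk of area $C_L2^{-j}\ell$, and the union $U_j$ of these disks has area at most $2LC_L2^{-j}$. By the Borel-Cantelli lemma, almost every point considered is exceptional for only finitely many $j$. Its image then lies in $\bigcup_i\bigcap_{j\geq i}U_j$, which has zero area. Taking the union over $L$, we conclude that $\mu_t$ is concentrated on a set of zero area, and so $\mu_t\neq\mu_{\rm het}$. When the mean photon number is finite, every quadrature has finite variance, and a phase rotation brings any given $\theta$ to $t=0$. This proves (a).

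For (b), we rotate the phase so that $\langle|P_B|^3\rangle<\infty$. It suffices to show that $\mu_t$ cannot equal one fixed measure for a set $T$ of times of positive Lebesgue measure. Suppose that it does. By the preceding step this measure is concentrated on a set $\Gamma$ of zero area. Thus, for $t\in T$, we have $u(x,t)\in\Gamma$ for almost every $x$ with $g_t(x)\neq0$.

The moment condition makes $\tilde\psi$ integrable, so $\psi_t(x)$ is bounded and continuous in $(x,t)$. It also bounds $\|\psi_t'\|$ uniformly in $t$, where the prime denotes $\partial_x$. Estimate \eqref{eq:smoothing} with $a(k)=k^2$ shows that $\psi''$, and hence $\partial_t\psi=i\psi''/2$, is locally square integrable in $(x,t)$. Consequently $u$ is locally in the Sobolev space $W^{1,2}$ on the open set where $g\neq0$. Also, for almost every $t$, the function $\psi_t$ is continuously differentiable and the Wronskian $W=f'g-fg'$ is locally absolutely continuous in $x$. Direct differentiation gives $\partial_xu=W/g^2$ and $\partial_tu=iW'/(2g^2)$. The Jacobian of the map $(x,t)\mapsto u$ is therefore
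\begin{equation}
\mathrm{Im}\left(\partial_xu^*\,\partial_tu\right)=\frac{\partial_x|W|^2}{4|g|^4}.
\label{eq:jacobian}
\end{equation}

The Jacobian of a Sobolev map vanishes almost everywhere on the preimage of a set of zero area. This follows from the area formula, because outside a set of arbitrarily small measure the map and its gradient coincide with those of a $C^1$ map \cite{evans92}. So for almost every $t\in T$ we have $\partial_x|W|^2=0$ at almost every $x$ with $g_t(x)\neq0$. The same is true almost everywhere on the zeros of $g_t$: isolated zeros are countable, and at the others $g_t'=0$, so that $W=0$. Hence $|W|$ is constant in $x$. But $W$ is integrable over the real line by the Cauchy-Schwarz inequality, and the constant must be zero. After removing a null set from $T$, we find that for every $t\in T$ the ratio $f_t/g_t$ is constant on each interval where $g_t\neq0$.

Choose a density point $t_0$ of $T$ and a point $x_0$ with $g_{t_0}(x_0)\neq0$. By continuity, $g\neq0$ on a rectangle around $(x_0,t_0)$. For any $x_1$ and $x_2$ near $x_0$, the function
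\begin{equation}
t\mapsto f_t(x_1)g_t(x_2)-f_t(x_2)g_t(x_1)
\end{equation}
then vanishes on a set of positive measure. By \eqref{eq:free} it extends to a bounded analytic function on $\mathrm{Im}\,t<0$, continuous up to the real axis. Such a function is identically zero if its boundary values vanish on a set of positive measure \cite{duren70}. Setting $t=-i$, we see that $e^{-P^2/2}f$ and $e^{-P^2/2}g$ are linearly dependent near $x_0$. They are entire functions of $x$, so they are dependent everywhere. Since $e^{-P^2/2}$ is injective, $f$ and $g$ are linearly dependent. This contradiction proves (b).

The result has several consequences for quantum information. By (a), one fixed pair of detectors at $B$ steers all pure entangled two-mode states of finite energy, and only the data analysis depends on the state. Since jointly measurable observables cannot steer \cite{kiukas17}, homodyne and heterodyne detection remain incompatible on every two-dimensional subspace of finite-energy states, in the sense of Ref.~\cite{uola21}. The state \eqref{eq:44} shows that position and momentum lack this property, and that ``almost every'' in (b) cannot be replaced by ``every noncommuting.''

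The violation also tolerates some noise. The bound \eqref{eq:size} was derived for arbitrary mixed states. In \eqref{eq:V} we may use $v_i^2\geq2\hat v_iv_i-\hat v_i^2$, where $\hat{\mathbf{v}}$ is the Bloch vector that the ideal state gives for the same outcome. This bounds $qV$ from below by the expectation value of a bounded operator, with equality for $\ket\Psi$. The violation therefore persists in a trace-norm neighborhood of $\ket\Psi$, and in particular under sufficiently small losses. The size of this neighborhood depends on the state.

With one round of feed-forward, (a) extends to any finite number of modes on each side. Choose $f$ and $g$ as before, using multimode Fock states at $A$. Their heterodyne ratio is nonconstant, so it depends on some mode of $B$, say the first. Let Bob heterodyne the other modes. By analyticity, for almost every outcome $\beta$ the remaining single-mode vectors $f_\beta$ and $g_\beta$ are linearly independent. By the proof of (a) and Fubini's theorem, there is a $t$ with $\mu_{t,\beta}\neq\mu_{{\rm het},\beta}$ for almost every $\beta$. Countably many bounded continuous functions separate measures, so there is one, $\varphi$, for which $\int\varphi\,d\mu_{t,\beta}>\int\varphi\,d\mu_{{\rm het},\beta}$ on a set $S$ of outcomes of positive measure. In setting $Y$, Bob homodynes the first mode if $\beta\in S$ and heterodynes it otherwise. In setting $Z$, he always heterodynes it. Both measurements have rank one and $\mu_Y\neq\mu_Z$, so \eqref{eq:main} is violated. No moment condition is used, which is relevant to down-converted photon pairs, whose variances can diverge in the paraxial model \cite{donkersloot26}.

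One question is left open. We do not know whether the moment condition in (b) can be dropped, that is, whether heterodyne detection is ever necessary. A two-mode state requiring it would need an infinite third absolute moment in every quadrature of $B$, and hence an infinite second moment of the photon number.

In summary, we have derived an entropic EPR inequality that joins the Shannon and Fisher information criteria in one family and improves on both with no additional data. We have shown that, with a local filter, it reveals the EPR paradox in every pure entangled state of two modes through Gaussian measurements alone, which is a Gisin theorem for continuous variable EPR criteria.

\end{document}
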